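\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal space--time--error tradeoff\\ for sequential realization of quantum instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum instrument from $n$ to $m$ qubits can be realized in $N$ adaptive measurement steps with $n_A$ reusable ancillary qubits. Sau and Sedl\'ak found a tradeoff for the product $Nn_A$ within one family of constructions. They left open its optimality, the case $m<n$, and approximate realization. We determine the worst-case tradeoff over all adaptive circuits, with classical randomness allowed. All instruments can be realized exactly if and only if $Nn_A\geq m+n$. For a small diamond-norm error $\varepsilon$, the necessary and sufficient value is
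\[
Nn_A=m+\min\{n,\log_2(1/\varepsilon)\}
\]
up to an additive constant. At fixed accuracy the cost is therefore set by the number of output qubits alone. In particular, one ancillary qubit and $\lceil\log_2(3/\varepsilon)\rceil$ steps suffice for every POVM on any number of qubits. We also prove that the Sau--Sedl\'ak bound is exactly optimal for almost all indecomposable instruments. Finally, we show that some channels need $\Omega(n)$ rounds with one ancillary qubit even under postselection, which answers a question of Kotowski and Kotowski.
\end{abstract}

\section{Introduction}

A quantum processor offers unitary gates and measurements of qubits. Channels, POVMs and instruments must be compiled into these operations, and a single-step dilation may need more qubits than the processor has. Mid-circuit measurements offer an alternative. A small ancilla is measured, reset and used again, so that qubits are saved at the price of additional steps.

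Lloyd and Viola \cite{LV} showed that one reusable qubit is enough for any channel. Andersson and Oi \cite{AO} arranged the measurements for a POVM into a binary tree of logarithmic depth. Shen et al.\ \cite{Shen} did the same for channels and instruments, and Iten, Colbeck and Christandl \cite{ICC} counted the gates of such circuits. Ivashkov et al.\ \cite{Iva} shortened the tree for POVMs by ending it with a Naimark dilation. Matsui et al.\ \cite{Mat} characterized qubit requirements when the number of steps is unrestricted.

Sau and Sedl\'ak \cite{SS} described such circuits as adaptive sequences of instruments (ASI). For an instrument of Kraus rank $r$ from $n$ to $m\geq n$ qubits, their construction with $N$ steps and $n_A$ ancillary qubits works when
\begin{equation}\label{eq:SS}
Nn_A\geq \log r+m-n ,
\end{equation}
and cannot do better. (Logarithms are to base 2.) Their bound for a general ASI depends on its intermediate dimensions. This matters, because a circuit that squeezes the state into fewer qubits can use the freed qubits as extra ancillas. They suggested that a tradeoff like (\ref{eq:SS}) might nevertheless be generic. They also left open the resources needed for $m<n$ and approximate realization in several steps.

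A second line of work replaces adaptivity by classical randomness and postselection \cite{SMO}. Kotowski and Oszmaniec \cite{KO} simulate any POVM with constant success probability using one ancillary qubit. Kotowski and Kotowski \cite{KK} found the optimal single-step tradeoff for unital channels. They asked whether one ancillary qubit and a constant number of adaptive rounds give constant success probability for every channel. They also listed instruments and diamond-norm approximation as open directions.

Here we determine the worst-case tradeoff between $N$, $n_A$ and the error for all $n$ and $m$. The upper bound replaces the Kraus rank in (\ref{eq:SS}) by a quantity of order at most $2^n/\varepsilon$. The lower bounds allow any intermediate dimensions, any Kraus representation and classical randomness.

Section~\ref{sec:asi} defines the model. Section~\ref{sec:main} states the main theorem and settles exact realization. Section~\ref{sec:approx} gives the approximate construction, and Section~\ref{sec:limits} proves the matching lower bound. Section~\ref{sec:povm} treats POVMs and channels, Section~\ref{sec:post} treats postselection, and Section~\ref{sec:summary} lists what remains open.

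\section{Quantum instruments and their adaptive sequences}\label{sec:asi}

The input space $\Hi$ has dimension $d=2^n$ with $n\geq1$, and the output space $\Ko$ has dimension $d'=2^m$ with $m\geq 0$. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms.

An \emph{instrument} $\T$ with finite outcome set $\Omega$ is a family of completely positive maps $\T_k:\mathcal L(\Hi)\to\mathcal L(\Ko)$, $k\in\Omega$, whose sum preserves the trace. We list all its Kraus operators as $K_i$ and write $k(i)$ for the outcome to which $K_i$ belongs. The smallest possible length of this list is the \emph{Kraus rank} $r$. The instrument is \emph{indecomposable} if each outcome has a single Kraus operator. Channels are the case $|\Omega|=1$, and POVMs are the case $m=0$.

Put $\widehat\T(\rho)=\sum_k\proj{k}\otimes\T_k(\rho)$. The \emph{error} of $\T'$ as a realization of $\T$ is $\frac12\|\widehat\T'-\widehat\T\|_\diamond$. It equals the largest trace distance between the two outputs over pure inputs entangled with a reference system \cite{Wat}.

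\subsection{Adaptive sequences on a fixed register}

The register has $n+n_A$ qubits, where $n_A\geq\max\{1,m-n\}$. We use the abbreviations
\begin{equation}\label{eq:param}
d_A=2^{n_A},\qquad D=d\,d_A,\qquad t=Nn_A,\qquad s=d_A^{N-1}\frac{D}{d'}=2^{t+n-m}.
\end{equation}

\begin{definition}\label{def:asi}
An $N$-step \emph{qubit ASI} starts with the input and $n_A$ qubits in the state $\ket0$. Each step applies a unitary to the register, measures a subset of the qubits in the computational basis, and resets them. The last step measures all qubits except the $m$ output qubits. Every choice may depend on earlier results and on a \emph{seed}, a classical random variable with finitely many values that is independent of the input. The reported outcome is a function of the seed and of all results.

In a \emph{projective ASI}, each of the first $N-1$ steps may instead be an arbitrary projective measurement of the register followed by a unitary that depends on its result.
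\end{definition}

Discarding a qubit amounts to measuring it and ignoring the result. Projective ASI include qubit ASI. They also include the general sequences of \cite[Sec.~4.1]{SS}, in which a step with a $d_k$-dimensional output has at most $\lfloor D/d_k\rfloor$ Kraus operators. All our constructions are qubit ASI.

\subsection{The tree of an ASI}

Fix the seed. The measurement records form a tree of depth $N$. A node $v$ of depth at most $N-1$ carries the operator $L_v:\Hi\to\C^D$ applied so far, and we put $k_v=\operatorname{rank}L_v$. The root has rank $d$. A leaf $\ell$ carries an operator $L_\ell:\Hi\to\Ko$ and a \emph{label}, the outcome reported there. Every projective ASI has the following properties.
\begin{enumerate}
\item[(T1)] If $w$ lies below $v$, then $\ker L_v\subseteq\ker L_w$.
\item[(T2)] The children $w$ of a node of depth at most $N-2$ satisfy $\sum_w k_w\leq D$.
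\item[(T3)] A node of depth $N-1$ has $D/d'$ children, and $\sum_\ell L_\ell^\dagger L_\ell=I$.
\end{enumerate}
Property (T2) holds because $k_w$ is at most the rank of the corresponding projector. The other two are immediate from the definition.

\section{Sequential realization of quantum instruments}\label{sec:main}

\begin{theorem}\label{th:main}
Consider instruments from $n$ to $m$ qubits and $N$-step qubit ASI with $n_A$ ancillary qubits.
\begin{enumerate}
\item[(a)] All instruments can be realized exactly if and only if $Nn_A\geq m+n$.
\item[(b)] Every instrument can be realized with error at most $3\cdot2^{m-Nn_A}$.
\item[(c)] If $Nn_A\leq m+n-10$, there is an instrument for which every realization has error at least $2^{-21}\min\{1,2^{m-Nn_A}\}$.
\end{enumerate}
\end{theorem}

Part (a) is proved in this section. Parts (b) and (c) follow from Theorems~\ref{th:approx} and~\ref{th:lower}. Solving the three statements for $Nn_A$ gives the tradeoff.

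\begin{corollary}\label{cor:tradeoff}
Let $0<\varepsilon<2^{-21}$. Qubit ASI realize every instrument from $n$ to $m$ qubits with error at most $\varepsilon$
\begin{align*}
\text{if}\quad & Nn_A\geq m+\min\{n,\log(3/\varepsilon)\},\\
\text{and only if}\quad & Nn_A\geq m+\min\{n,\log(1/\varepsilon)\}-21 .
\end{align*}
The first statement holds for all $\varepsilon>0$.
\end{corollary}

\subsection{Exact realization}

Condition (\ref{eq:SS}) is the inequality $r\leq s$. It is not necessary for every instrument. The L\"uders instrument of the computational basis has $r=2^n$, yet two steps realize it: measure all qubits, then prepare the observed string. The next theorem shows that such savings are exceptional.

By a \emph{random indecomposable instrument} with $r\geq d/d'$ outcomes we mean one with Kraus operators $K_i=\Gamma_i(\sum_j\Gamma_j^\dagger\Gamma_j)^{-1/2}$, where the $d'\times d$ matrices $\Gamma_1,\dots,\Gamma_r$ have independent standard complex Gaussian entries. Equivalently, the $K_i$ are the blocks of a Haar-random isometry.

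\begin{theorem}\label{th:exact}
Let $n$ and $m$ be arbitrary.
\begin{enumerate}
\item[(i)] Every instrument of Kraus rank $r\leq s$ is realized exactly by a qubit ASI without a seed.
\item[(ii)] If $r>s$, then almost surely a random indecomposable instrument with $r$ outcomes is not realized by any projective ASI without a seed. If also $r\leq d^2$, a seed does not help.
\end{enumerate}
\end{theorem}

Part (i) uses the tree construction of \cite{AO,Shen,ICC}. It is due to \cite{SS} for $m\geq n$ and to \cite{Iva} for $m=0$. We include a short proof that covers all $m$. It shows that the additional Kraus operators introduced in \cite{SS} for $m<n$ are not needed in this model.

\begin{proof}
(i) Pad the Kraus operators with zeros and index them as $K_{x,y}$, where $x\in\{1,\dots,d_A\}^{N-1}$ and $1\leq y\leq D/d'$. For a string $x$ of length at most $N-1$, let $B_x$ be the sum of $K_{x',y}^\dagger K_{x',y}$ over all $y$ and all $x'$ that begin with $x$. For the empty string, $B_x=I$. Define maps $\Hi\to\C^D$ by
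\[
Z_x=\sum_{z=1}^{d_A}\ket z\otimes\sqrt{B_{xz}}\quad(|x|<N-1),\qquad
Z_x=\sum_{y=1}^{D/d'}\ket y\otimes K_{x,y}\quad(|x|=N-1).
\]
In both cases $Z_x^\dagger Z_x=B_x$. Since $D\geq d$, polar decomposition gives an isometry $W_x$ with $Z_x=W_x\sqrt{B_x}$, even if $B_x$ is singular. After the record $x$, apply $W_x$ as a unitary on the system and the reset ancilla, and measure the first tensor factor. By induction, the operator applied up to the record $x$ is $\sqrt{B_x}$. The leaf $(x,y)$ therefore carries $K_{x,y}$.

(ii) Almost surely, the common kernel of any $j$ of the $\Gamma_i$ has codimension $\min\{d,jd'\}$. The same then holds for the $K_i$. Suppose that a tree realizes the instrument. A nonzero leaf with label $i$ must carry a multiple of $K_i$. If $j$ different labels occur on nonzero leaves below $v$, then (T1) gives $k_v\geq\min\{d,jd'\}$. So a node with $k_v<d$ has at most $k_v/d'$ such labels below it.

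Put $s_h=d_A^{N-1-h}D/d'$. We claim that a node $v$ of depth $h\leq N-1$ has at most $s_hk_v/d$ such labels below it.
\begin{itemize}
\item If $k_v<d$, this follows from $s_h\geq d/d'$.
\item If $k_v=d$ and $h=N-1$, it follows from (T3).
\item If $k_v=d$ and $h<N-1$, downward induction and (T2) give the bound $s_{h+1}D/d=s_h$.
\end{itemize}
At the root the claim reads $r\leq s$, a contradiction.

Now let $r\leq d^2$. The Gram determinant of the operators $\Gamma_i^\dagger\Gamma_i$ is a polynomial in the real and imaginary parts of the entries. It is not identically zero, because rank-one projectors span $\mathcal L(\Hi)$. Hence the $K_i^\dagger K_i$ are almost surely linearly independent. In an exact realization, each seed value of positive probability yields operations $w_i\T_i$ with $w_i\geq0$ and $\sum_iw_iK_i^\dagger K_i=I$. Independence forces $w_i=1$ for all $i$. That seed value alone then realizes the instrument, which we have excluded.
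\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Every instrument is a finite mixture of extremal ones. The Kraus ranks $r_k$ of the operations of an extremal instrument satisfy
\begin{equation}\label{eq:extremal}
\sum_k r_k^2\leq d^2
\end{equation}
\cite{Choi,DPS}, so its Kraus rank is at most $d^2$. If $t\geq m+n$, then $s\geq d^2$. We let the seed choose the extremal instrument and apply Theorem~\ref{th:exact}(i). If $t<m+n$, then $s<d^2$, and Theorem~\ref{th:exact}(ii) applies with $r=d^2$.
\end{proof}

\section{Approximate implementation via an $N$-step ASI}\label{sec:approx}

To go below (\ref{eq:SS}), we let the seed sample $s$ Kraus operators and then restore their normalization. Such sampling is the basis of measurement compression \cite{Win,BRW,AJW}. The relevant parameter is
\begin{equation}\label{eq:lambda}
\lambda=\sum_i\|K_i\|^2 ,
\end{equation}
which also governs the postselected protocol of \cite{KK}. We have $\lambda\leq\sum_i\|K_i\|_2^2=d$, and $\lambda\leq r$ for a minimal Kraus representation.

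A direct fidelity estimate gives an error of order $\sqrt{\lambda/s}$, which is too weak for Theorem~\ref{th:main}. We show that the leading term cancels on averaging over the seed. A similar cancellation is known for the bias of classical importance sampling \cite{APSS} and for random mixtures of unitary approximations \cite{Cam,Has}.

\begin{theorem}\label{th:approx}
For any Kraus representation of an instrument $\T$, there is a qubit ASI that realizes $\T$ with error at most $3\lambda/s$.
\end{theorem}

Since $\lambda/s\leq d/s=2^{m-t}$, this proves Theorem~\ref{th:main}(b).

\begin{proof}
Put $\delta=\lambda/s$. We may assume that $\delta\leq1$ and that all $K_i$ are nonzero. Let
\[
p_i=\|K_i\|^2/\lambda,\qquad \tilde K_i=K_i/\sqrt{p_i},\qquad M_i=\tilde K_i^\dagger\tilde K_i,\qquad Q_i=M_i-I .
\]
For $i$ drawn from $p$ we have $\E M_i=I$ and $0\leq M_i\leq\lambda I$. In particular $\lambda\geq1$, and
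\begin{equation}\label{eq:Q}
\E Q_i=0,\qquad \|Q_i\|\leq\lambda,\qquad \E Q_i^2\leq\lambda I .
\end{equation}

\emph{The circuit.} The seed consists of $s$ independent samples $i_1,\dots,i_s$ from $p$. Define
\[
V=\frac1{\sqrt s}\sum_{j=1}^s\ket j\otimes\tilde K_{i_j},\qquad \bar M=V^\dagger V,\qquad \Delta=\bar M-I=\frac1s\sum_{j=1}^sQ_{i_j}.
\]
Since $sd'\geq d$, there is an isometry $W:\Hi\to\C^s\otimes\Ko$ with $V=W\sqrt{\bar M}$. Its $s$ blocks are the Kraus operators of an instrument. We realize this instrument by Theorem~\ref{th:exact}(i) and report $k(i_j)$ when block $j$ occurs.

\emph{The error.} Fix a unit vector $\psi$ of the input and a reference system, on which identity operators are understood. Put $u=W\psi$, $v=V\psi$ and $e=u-v$. Let $\mathcal D$ be the seed-dependent channel that measures $j$ and replaces it by $k(i_j)$. The circuit outputs $\E\,\mathcal D(uu^\dagger)$, while $\E\,\mathcal D(vv^\dagger)=\widehat\T(\psi\psi^\dagger)$. Using $uu^\dagger-vv^\dagger=ev^\dagger+ve^\dagger+ee^\dagger$, we get
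\begin{equation}\label{eq:split}
\|\E\,\mathcal D(uu^\dagger-vv^\dagger)\|_1\leq2\,\|\E\,\mathcal D(ev^\dagger)\|_1+\E\|e\|^2 .
\end{equation}
Lemma~\ref{lem:moments} in Appendix~\ref{app:moments} gives $\E\Delta^2\leq\delta I$ and $\E\Delta^4\leq4\delta^2I$. We have $e=W(I-\sqrt{\bar M})\psi$, and $|1-x|\leq|1-x^2|$ for $x\geq0$. Hence
\begin{equation}\label{eq:e}
\E\|e\|^2\leq\E\|\Delta\psi\|^2\leq\delta .
\end{equation}

Write $e=-\frac12V\Delta\psi+w$. Then $w=Wf(\sqrt{\bar M})\psi$, where for $x\geq0$
\[
f(x)=1-x+\tfrac12x(x^2-1)=\tfrac12(x-1)^2(x+2)\in[0,(x^2-1)^2].
\]
So $\|w\|\leq\|\Delta^2\psi\|$. Channels contract the trace norm and $\E\|v\|^2=1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:w}
\|\E\,\mathcal D(wv^\dagger)\|_1\leq\E\,\|w\|\|v\|\leq\sqrt{\E\|\Delta^2\psi\|^2}\leq2\delta .
\end{equation}

It remains to treat the term linear in $\Delta$. Conditioned on $i_j$, the mean of $\Delta$ is $Q_{i_j}/s$. Therefore
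\[
\E\,\mathcal D(V\Delta\psi\,v^\dagger)=\frac1s\sum_ip_i\proj{k(i)}\otimes\tilde K_iQ_i\psi\psi^\dagger\tilde K_i^\dagger .
\]
The operator $Q_i$ commutes with $M_i$, so $\|\tilde K_iQ_i\psi\|\leq\lambda\|\tilde K_i\psi\|$. It follows that
\begin{equation}\label{eq:lin}
\|\E\,\mathcal D(V\Delta\psi\,v^\dagger)\|_1\leq\frac\lambda s\sum_ip_i\|\tilde K_i\psi\|^2=\delta .
\end{equation}
By (\ref{eq:e})--(\ref{eq:lin}), the right side of (\ref{eq:split}) is at most $2(\delta/2+2\delta)+\delta=6\delta$. The circuit does not depend on $\psi$, so its error is at most $3\delta$.
\end{proof}

\section{General limitations of $N$-step ASI}\label{sec:limits}

The proof of Theorem~\ref{th:exact}(ii) uses exact ranks and does not tolerate any error. We now construct explicit instruments for which a robust version holds. To treat both kinds of ASI at once, put
\begin{equation}\label{eq:gamma}
\gamma=\tfrac12\ \text{ for qubit ASI},\qquad \gamma=\tfrac1{d_A+1}\ \text{ for projective ASI}.
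\end{equation}

\begin{theorem}\label{th:lower}
Fix $n$, $m$, $n_A$, $N$ and the kind of ASI.
\begin{enumerate}
\item[(i)] If $2^t\leq2^{-8}\gamma^2\,2^{m+n}$, there is an indecomposable instrument for which every ASI has error at least $2^{-18}\gamma^3\min\{1,2^{m-t}\}$.
\item[(ii)] If $2^t\leq2^{-7}\gamma^2\,2^{m}$, there is a channel for which every ASI has error at least $2^{-10}\gamma$.
\end{enumerate}
\end{theorem}

Part (i) with $\gamma=1/2$ is Theorem~\ref{th:main}(c). For projective ASI and errors below $2^{-18}\gamma^3$, the bound on $Nn_A$ is weaker by $O(n_A)$, that is, by a constant number of steps.

The proof has three ingredients. First, a tree can have many more than $s$ leaves only by passing through nodes of reduced rank. Second, an expander ensures that each such node can approximate only a few of the target Kraus operators. Third, too few of these operators cannot be normalized to an instrument without a definite error.

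\subsection{Nodes of reduced rank}

Call a node of depth at most $N-1$ \emph{large} if $k_v>(1-\gamma)d$, and \emph{small} otherwise. Let $\mathcal F$ be the set of small nodes with a large parent. Call a leaf \emph{direct} if its parent is large. The root is large, so every leaf is direct or lies below a node of $\mathcal F$.

\begin{lemma}\label{lem:count}
There are at most $s$ direct leaves, and $\sum_{v\in\mathcal F}k_v\leq sd'$.
\end{lemma}

\begin{proof}
A node has at most $d_A$ large children. In a projective ASI, $d_A+1$ large children would violate (T2). In a qubit ASI, measuring $j$ qubits produces $2^j$ children of rank at most $D/2^j$, and this exceeds $d/2$ only if $2^j\leq d_A$.

By (T1), the ancestors of a large node are large. So there are at most $d_A^h$ large nodes of depth $h$. Now (T3) bounds the number of direct leaves by $d_A^{N-1}D/d'=s$. From (T2) we get $\sum_{v\in\mathcal F}k_v\leq D\sum_{h=0}^{N-2}d_A^h\leq Dd_A^{N-1}=sd'$.
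\end{proof}

\subsection{The hard channel and the hard instrument}

We use a quantum expander. Appendix~\ref{app:expander} derives the following form from \cite{LPS}.

\begin{lemma}\label{lem:expander}
There is a mixture $\mathcal E$ of unitary channels on $\Hi$ such that $\|\mathcal E(Y)\|_2^2\leq(8/d')\|Y\|_2^2$ for all traceless $Y$, and the channel
\[
\Lambda=\tfrac23\,\mathrm{id}+\tfrac13\,\mathcal E
\]
has Kraus rank at most $d'$.
\end{lemma}

Both $\Lambda$ and its adjoint $\Lambda^*$ are unital and trace preserving. The inverse $\Lambda^{-1}=\frac32\sum_{j\geq0}(-\mathcal E/2)^j$ preserves Hermiticity and satisfies
\begin{equation}\label{eq:inverse}
\|\Lambda^{-1}(Z)\|\leq3\|Z\|,\qquad\|\Lambda^{-1}(Z)\|_2\leq3\|Z\|_2 .
\end{equation}
Let $\Lambda_1,\dots,\Lambda_{d'}$ be Kraus operators of $\Lambda$, padded with zeros. For $c\in\Hi$ define $F_c:\Hi\to\Ko$ by
\[
F_c=\sum_{j=1}^{d'}\ket j\bra c\Lambda_j .
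\]
The map $c\mapsto F_c$ is antilinear, and
\begin{equation}\label{eq:F}
F_c^\dagger F_c=\Lambda^*(\proj c),\qquad \Tr[XF_c^\dagger F_c]=\bra c\Lambda(X)\ket c,\qquad\|F_c\|_2=\|c\| .
\end{equation}

\paragraph{The channel.} Let $\Phi$ have the Kraus operators $F_c$ with $c$ running through an orthonormal basis of $\Hi$. It is a complementary channel of $\Lambda$, and it preserves the trace because $\Lambda^*(I)=I$. For $\Phi$ we put $S_0=S=I$.

\paragraph{The instrument.} In dimension $d=2^n$ there are $d+1$ mutually unbiased bases \cite{WF}. Fix $2\leq\kappa\leq d$ and take $\kappa$ of them. Select $d/2$ vectors from each, in such a way that the vectors selected from the first two bases span $\Hi$. This is possible by the Steinitz exchange lemma. Denote the selected vectors by $\phi_i$, $i\in\Omega$, so that $|\Omega|=\kappa d/2$. Put
\[
S_0=\frac2\kappa\sum_{i\in\Omega}\proj{\phi_i},\qquad S=\Lambda^*(S_0).
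\]
Then $0<\frac23S_0\leq S$, $\|S\|\leq\|S_0\|\leq2$ and $\Tr S=d$. By (\ref{eq:F}), the operators
\[
K_i=\sqrt{2/\kappa}\;F_{\phi_i}S^{-1/2},\qquad i\in\Omega,
\]
define an indecomposable instrument $\T^{(\kappa)}$.

\subsection{Proof of the lower bound}

\paragraph{A test.} Identify an operator with its vectorization, so that $L\otimes I$ maps $X$ to $LX$. Use the unit vector $\sqrt{S/d}\in\Hi\otimes\Hi$ as the input. For $\Phi$, the test accepts by projecting the output onto $\{F_c:c\in\Hi\}$. For $\T^{(\kappa)}$ with outcome $i$, it accepts by projecting onto $\C F_{\phi_i}$. Both targets are accepted with certainty.

Fix an ASI and a value of its seed. Put $G_\ell=L_\ell\sqrt S$, so that $\sum_\ell G_\ell^\dagger G_\ell=S$. Decompose
\[
G_\ell=F_{c_\ell}+E_\ell ,
\]
where $F_{c_\ell}$ is the orthogonal projection of $G_\ell$ onto the accepted subspace. In the instrument case, $c_\ell$ is a multiple of $\phi_i$, where $i$ is the label of $\ell$. The rejection probability is
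\begin{equation}\label{eq:eta}
\eta=\frac1d\sum_\ell\|E_\ell\|_2^2 .
\end{equation}
The error of the ASI is at least the average of $\eta$ over the seed. So it suffices to bound $\eta$ from below for each seed value.

\begin{lemma}\label{lem:list}
There are vectors $c'_\ell\in\Hi$ with
\begin{equation}\label{eq:y}
y^2:=\sum_\ell\|G_\ell-F_{c'_\ell}\|_2^2\leq\frac{7\eta d}{\gamma}
\end{equation}
and the following property. For $\T^{(\kappa)}$, each $c'_\ell$ is zero or a multiple of some $\phi_i$ with $i$ in a common set $J\subseteq\Omega$ of size at most $33s/\gamma^2$. For $\Phi$, all $c'_\ell$ lie in a common subspace $\mathcal C$ of dimension at most $33s/\gamma^2$.
\end{lemma}

\begin{proof}
For $v\in\mathcal F$, let $P_v$ project onto the orthogonal complement of $\ker(L_v\sqrt S)$. It has rank $k_v$ because $S$ is invertible. Put $Y_v=\mathcal E(P_v-k_vI/d)$, which is traceless and Hermitian. Lemmas~\ref{lem:expander} and~\ref{lem:count} give
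\begin{equation}\label{eq:Ysum}
\sum_{v\in\mathcal F}\|Y_v\|_2^2\leq\frac8{d'}\sum_{v\in\mathcal F}k_v\leq8s .
\end{equation}
Moreover,
\begin{equation}\label{eq:Rv}
R_v:=\mathcal E(I-P_v)=(1-k_v/d)I-Y_v\geq\gamma I-Y_v,\qquad R_v\geq0 .
\end{equation}
If $\ell$ lies below $v$, then $G_\ell(I-P_v)=0$ by (T1). Together with (\ref{eq:F}), this yields
\begin{equation}\label{eq:key}
\|E_\ell\|_2^2\geq\|F_{c_\ell}(I-P_v)\|_2^2=\bra{c_\ell}\Lambda(I-P_v)\ket{c_\ell}\geq\tfrac13\bra{c_\ell}R_v\ket{c_\ell}.
\end{equation}

\emph{The instrument.} Traceless operators that are diagonal in different unbiased bases are orthogonal. Bessel's inequality therefore gives $\sum_{i\in\Omega}\bra{\phi_i}Y_v\ket{\phi_i}^2\leq\|Y_v\|_2^2$. Let $J$ consist of the labels of the direct leaves and of all $i$ with $\bra{\phi_i}Y_v\ket{\phi_i}>\gamma/2$ for some $v\in\mathcal F$. By Lemma~\ref{lem:count} and (\ref{eq:Ysum}),
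\[
|J|\leq s+32s/\gamma^2\leq33s/\gamma^2 .
\]
Set $c'_\ell=c_\ell$ if the label of $\ell$ is in $J$, and $c'_\ell=0$ otherwise. In the second case, $\ell$ lies below some $v\in\mathcal F$ and $\bra{c_\ell}R_v\ket{c_\ell}\geq\frac\gamma2\|c_\ell\|^2$. In both cases we obtain, using (\ref{eq:key}),
\begin{equation}\label{eq:move}
\|c_\ell-c'_\ell\|^2\leq\frac6\gamma\|E_\ell\|_2^2 .
\end{equation}

\emph{The channel.} Let $\Pi_v$ be the spectral projector of $Y_v$ for eigenvalues above $\gamma/2$. Let $\mathcal C$ be spanned by the ranges of all $\Pi_v$ and by the vectors $c_\ell$ of the direct leaves. Again (\ref{eq:Ysum}) gives $\dim\mathcal C\leq s+32s/\gamma^2$. The operator $R_v$ commutes with $\Pi_v$, so (\ref{eq:Rv}) implies $R_v\geq\frac\gamma2(I-\Pi_v)$. Let $c'_\ell$ be the orthogonal projection of $c_\ell$ onto $\mathcal C$. Then (\ref{eq:move}) is trivial for direct leaves and follows from (\ref{eq:key}) for the others.

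For either target, $E_\ell$ is orthogonal to $F_{c_\ell-c'_\ell}$. Hence
\[
\|G_\ell-F_{c'_\ell}\|_2^2=\|E_\ell\|_2^2+\|c_\ell-c'_\ell\|^2\leq\frac7\gamma\|E_\ell\|_2^2 .
\]
Summing over $\ell$ gives (\ref{eq:y}).
\end{proof}

\begin{lemma}\label{lem:witness}
If $Z$ is Hermitian and $\bra{c'_\ell}Z\ket{c'_\ell}=0$ for all $\ell$, then
\[
\Tr[ZS_0]\leq6\sqrt{\|S_0\|}\,\|Z\|_2\,y+3\|Z\|\,y^2 .
\]
\end{lemma}

\begin{proof}
Put $X=\Lambda^{-1}(Z)$ and $E'_\ell=G_\ell-F_{c'_\ell}$. By (\ref{eq:F}),
\[
\Tr[X(G_\ell-E'_\ell)^\dagger(G_\ell-E'_\ell)]=\bra{c'_\ell}Z\ket{c'_\ell}=0 .
\]
Expand this, sum over $\ell$, and use the Cauchy--Schwarz inequality:
\[
\Tr[XS]=\sum_\ell\Big(2\operatorname{Re}\Tr[XG_\ell^\dagger E'_\ell]-\Tr[XE_\ell'^\dagger E'_\ell]\Big)\leq2y\sqrt{\Tr[X^2S]}+\|X\|\,y^2 .
\]
The left side equals $\Tr[\Lambda(X)S_0]=\Tr[ZS_0]$. The claim follows from $\|S\|\leq\|S_0\|$ and (\ref{eq:inverse}).
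\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
(i) Choose $\kappa=\max\{2,\lceil132\gamma^{-2}2^{t-m}\rceil\}$. The hypothesis gives $\kappa\leq d$, so $\T^{(\kappa)}$ is defined. Since $s=2^{t-m}d$, Lemma~\ref{lem:list} gives $|J|\leq\kappa d/4$. Thus $\mu:=|\Omega\setminus J|\geq\kappa d/4$.

Let $\mu_b\leq d/2$ be the number of labels outside $J$ that belong to the $b$-th basis. Let $Z_b$ be diagonal in that basis, with eigenvalue
\begin{itemize}
\item $1$ on the selected vectors whose label is outside $J$,
\item $0$ on the selected vectors whose label is in $J$,
\item $-2\mu_b/d$ on the $d/2$ vectors that were not selected.
\end{itemize}
Then $\Tr Z_b=0$, $\|Z_b\|\leq1$ and $\|Z_b\|_2^2=\mu_b+2\mu_b^2/d\leq2\mu_b$. Put $Z=\sum_bZ_b$. By unbiasedness, the $Z_b$ are mutually orthogonal and $Z_b$ has expectation zero in every vector of the other bases. So $\bra{\phi_i}Z\ket{\phi_i}$ is $0$ for $i\in J$ and $1$ for $i\in\Omega\setminus J$. Consequently
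\[
\Tr[ZS_0]=2\mu/\kappa,\qquad\|Z\|_2^2\leq2\mu,\qquad\|Z\|\leq\kappa .
\]
With $z=\kappa y/\sqrt\mu$, Lemma~\ref{lem:witness} becomes $2\leq12z+3z^2$. This forces $z>0.16$, so $y^2\geq\mu/(40\kappa^2)\geq d/(160\kappa)$. By (\ref{eq:y}),
\[
\eta\geq\frac{\gamma}{1120\,\kappa}.
\]
Finally, $\kappa\leq133\gamma^{-2}\max\{1,2^{t-m}\}$ and $1120\cdot133<2^{18}$.

(ii) For the channel $\Phi$, the hypothesis and Lemma~\ref{lem:list} give $\dim\mathcal C\leq d/2$. Let $Z$ project onto $\mathcal C^\perp$, and put $\mu=\Tr Z\geq d/2$. With $z=y/\sqrt\mu$, Lemma~\ref{lem:witness} becomes $1\leq6z+3z^2$. This forces $z>1/7$, so $y^2\geq d/98$. By (\ref{eq:y}), $\eta\geq\gamma/686\geq2^{-10}\gamma$.
\end{proof}

\section{Sequential realization of POVMs and channels}\label{sec:povm}

Setting $m=0$ in Theorem~\ref{th:main} removes the system size from the error.

\begin{corollary}\label{cor:povm}
Every POVM on $n$ qubits is realized by a qubit ASI with error at most $3\cdot2^{-Nn_A}$. For $Nn_A\leq n-10$, some POVM requires error at least $2^{-21}\cdot2^{-Nn_A}$. All POVMs are realized exactly if and only if $Nn_A\geq n$.
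\end{corollary}

With one ancillary qubit, $\lceil\log(3/\varepsilon)\rceil$ steps thus give error $\varepsilon$. The exact scheme of \cite{Iva} uses $n$ steps for an extremal POVM with $4^n$ outcomes, and the corollary shows that this is optimal for exact realization.

For $N=1$ the error is at most $3/d_A$. The protocol of \cite{KO} succeeds with probability $1-O(d_A^{-1/2})$, which implies an error of order $d_A^{-1/2}$. Our dependence on $d_A$ is quadratically better and is optimal. Their protocol does, however, flag its failures, and ours does not.

For channels, (\ref{eq:extremal}) bounds the Kraus rank of an extremal channel by $d$. Combining this known fact with Theorems~\ref{th:exact}(i) and~\ref{th:lower}(ii) shows that a small constant error saves almost nothing.

\begin{corollary}\label{cor:channel}
If $Nn_A\geq m$, every channel from $n$ to $m$ qubits is realized exactly by a qubit ASI. If $Nn_A\leq m-9$, every qubit ASI for $\Phi$ has error at least $2^{-11}$.
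\end{corollary}

\section{Sequential implementation vs.\ simulation with postselection}\label{sec:post}

Following \cite{KK}, we say that an ASI \emph{simulates} a channel $\Psi$ with success probability $q$ if it has an outcome ``success'' whose operation is exactly $q\Psi$.

\begin{proposition}\label{prop:post}
Any ASI that simulates $\Phi$ has success probability $q\leq50\gamma^{-2}\,2^{Nn_A-m}$.
\end{proposition}

\begin{proof}
Fix a seed value of positive probability, and take $\mathcal C$ from Lemma~\ref{lem:list}. The operator of a successful leaf lies in the span of the Kraus operators of $\Phi$. So $L_\ell=F_{c_\ell}$ and $E_\ell=0$, and (\ref{eq:move}) gives $c_\ell\in\mathcal C$. Let $A$ be the sum of $\proj{c_\ell}$ over the successful leaves. By (\ref{eq:F}) and (T3), $\frac23A\leq\Lambda^*(A)\leq I$. Therefore $\Tr A\leq\frac32\dim\mathcal C\leq50s/\gamma^2$. On the maximally mixed input, this seed value succeeds with probability $\Tr A/d\leq50\gamma^{-2}2^{t-m}$. Averaging over the seed gives the claim.
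\end{proof}

Now take $m=n$ and one ancillary qubit. A protocol with $R$ rounds of arbitrary projective measurements and adaptive unitaries, followed by discarding the ancilla, is a projective ASI with $N=R+1$ and $\gamma=1/3$. Hence
\[
q\leq900\cdot2^{R}/d .
\]
Constant success probability thus requires $R\geq\log d-O(1)$. This answers the question of \cite{KK} on adaptive simulation in the negative. Any constant number of ancillary qubits likewise requires $\Omega(\log d)$ rounds.

For $m=n$ and $t\leq n$, the dependence on $2^t/d$ in Proposition~\ref{prop:post} is attained. Let the seed choose an extremal component of the channel, with its Kraus operators padded to a list of length $d$. Let it also choose $s-1$ of them uniformly at random. Complete these by one failure operator and apply Theorem~\ref{th:exact}(i). The success probability is $(2^t-1)/d$.

\section{Summary and Discussion}\label{sec:summary}

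We have determined how many ancillary qubits and measurement steps are needed in the worst case to realize an operation from $n$ to $m$ qubits. The table lists the required value of $Nn_A$ for qubit ASI and for $\varepsilon<2^{-21}$.
\begin{center}
\begin{tabular}{lcc}
\hline
 & exact & error $\varepsilon$\\
\hline
instruments & $m+n$ & $m+\min\{n,\log(1/\varepsilon)\}+O(1)$\\
POVMs & $n$ & $\min\{n,\log(1/\varepsilon)\}+O(1)$\\
channels & $m+O(1)$ & $m+O(1)$\\
\hline
\end{tabular}
\end{center}
The upper bounds in the table use a classical seed, and the lower bounds allow one. Without a seed, condition (\ref{eq:SS}) is sufficient for all $n$ and $m$, and it is necessary for almost all indecomposable instruments. For $m=n$ and fixed error, the worst-case cost is about half of the best possible cost of exact realization.

Several questions remain. We did not optimize the constants, and those in the lower bounds are small. For projective ASI they also depend on $n_A$. We proved generic optimality of (\ref{eq:SS}) only for indecomposable instruments, and it is open when an outcome has several Kraus operators. Our lower bounds concern the longest branch of a circuit, not its expected length, and they assume that the whole input is present from the start, unlike the delayed-input model of \cite{Mat}. Finally, we treated unitaries as free, so the number of elementary gates is a separate problem.

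\appendix

\section{Moments of a sum of random operators}\label{app:moments}

\begin{lemma}\label{lem:moments}
Let $\Delta$ be the average of $s$ independent copies of a random Hermitian operator $Q$ that satisfies (\ref{eq:Q}). If $\delta=\lambda/s\leq1$, then $\E\Delta^2\leq\delta I$ and $\E\Delta^4\leq4\delta^2I$.
\end{lemma}

\begin{proof}
A product in which some copy occurs exactly once has mean zero. Thus $\E\Delta^2=\E Q^2/s\leq\delta I$. With $Q'$ an independent copy of $Q$,
\[
s^4\,\E\Delta^4=s\,\E Q^4+s(s-1)\big(\E\,Q^2Q'^2+\E\,QQ'^2Q+\E\,QQ'QQ'\big).
\]
We have $\E Q^4\leq\lambda^2\E Q^2\leq\lambda^3I$. The first term in the bracket is $(\E Q^2)^2\leq\lambda^2I$, and the second is at most $\lambda\E Q^2\leq\lambda^2I$. For the third, expanding $[Q,Q']^\dagger[Q,Q']\geq0$ gives
\[
QQ'QQ'+Q'QQ'Q\leq QQ'^2Q+Q'Q^2Q' .
\]
Taking expectations and using the symmetry between $Q$ and $Q'$ shows that the third term is at most the second. Hence $\E\Delta^4\leq(\delta^3+3\delta^2)I\leq4\delta^2I$.
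\end{proof}

\section{Expanders of a given degree in every dimension}\label{app:expander}

We use two published results.
\begin{itemize}
\item For every prime $p\equiv1\pmod4$ there are explicit rotations $g_1,\dots,g_{p+1}\in SO(3)$ whose average, acting on the functions of mean zero in $L^2(S^2)$, has norm at most $2\sqrt p/(p+1)$ \cite{LPS}.
\item For every $x\geq7$ there is a prime $p\equiv1\pmod4$ between $x$ and $2x$ \cite{Bre}.
\end{itemize}
The passage from such group elements to a quantum expander is due to Harrow \cite{Har}. The resulting $SU(2)$ expanders are studied in \cite{IJJS}.

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
If $d'\leq8$, take $\mathcal E=\mathrm{id}$. Otherwise $d'\geq16$. Choose a prime $p\equiv1\pmod4$ with $d'/2<p<d'$. Since $4$ divides $d'$, we have $p\leq d'-3$.

Let $U_j$ represent a lift of $g_j$ in the $d$-dimensional irreducible representation of $SU(2)$, and put
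\[
\mathcal E(Y)=\frac1{p+1}\sum_{j=1}^{p+1}U_jYU_j^\dagger .
\]
Under conjugation, the traceless operators decompose into the representations of $SO(3)$ of spin $1,\dots,d-1$. Each of these occurs among the functions of mean zero in $L^2(S^2)$. For traceless $Y$ we therefore get
\[
\|\mathcal E(Y)\|_2^2\leq\frac{4p}{(p+1)^2}\|Y\|_2^2\leq\frac8{d'}\|Y\|_2^2 .
\]
The channel $\Lambda$ has at most $p+2\leq d'$ Kraus operators.
\end{proof}

\end{document}
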